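\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thm-restate}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptiona}{Assumption (A$\alpha$)}

\newcommand{\stgeo}{\textsc{Geometric Steiner Tree}}
\newcommand{\objects}{\mathtt{OBJ}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{On a Simple Subexponential Parameterized Algorithm for\\ Steiner Tree on Disks and Fat Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

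\begin{document}
\maketitle

\begin{abstract}
We revisit Steiner Tree on geometric intersection graphs. The input is a family of weighted objects in the plane of total complexity $n$, of which $t$ are terminals, and we want a cheapest connected subfamily containing the terminals. Bhore, Esmer, Marx, and W\k{e}grzycki (2025) solved this problem in time $n^{O(\sqrt t)}$ for
\begin{itemize}\itemsep0pt
\item disks with arbitrary radii,
\item fat polygons of similar size, and
\item mixtures of the two in which the disks are not much smaller than the polygons,
\end{itemize}
and likewise for axis-parallel squares in place of disks. Their proof is a sequence of reductions leading to the Voronoi separator theorem of Marx and Pilipczuk.

We give a short proof of the same result in full generality. The algorithm is one shortest path computation in an explicitly defined graph of integer vectors. Apart from elementary plane geometry, its analysis needs only the planar separator theorem of Lipton and Tarjan.
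\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Planar separators are the reason why so many problems in the plane have algorithms with a square root in the exponent. If we want the square root of a parameter rather than of the input size, then the separator often has to be taken in the unknown solution, and the algorithm has to guess it. Most of the work then goes into showing that there are few candidates, and that each candidate tells us how to divide the instance. We show that for Steiner Tree on disks and fat polygons, little such work is needed.

\paragraph{Steiner Tree in planar graphs.}
In a general graph with $n$ vertices and $t$ terminals, a minimum Steiner tree can be found in time $3^t n^{O(1)}$~\cite{DW}. For planar graphs, Marx, Pilipczuk, and Pilipczuk obtained a bound that is better when there are many terminals.

\begin{theorem}[\cite{MPP}]
In planar graphs with integer edge weights at most $W$, a minimum Steiner tree can be found in time $n^{O(\sqrt t)}\cdot W$.
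\end{theorem}

Kisfaludi-Bak, Nederlof, and van Leeuwen~\cite{KNL} gave a $2^{O(k)}n^{O(\sqrt k)}$ time algorithm for terminals lying on $k$ faces. It guesses, face by face, on which side of a separator the terminals are. Avoiding this kind of guess is the central difficulty in reaching $n^{O(\sqrt t)}$.

\paragraph{Steiner Tree in geometric intersection graphs.}
For unit disks, Bhore, Carmi, Kolay, and Zehavi~\cite{BCKZ} obtained the running time $n^{O(\sqrt{k+t})}$, where $k$ counts the non-terminals of the solution. Approximation schemes for fat polygons of similar size are due to Kisfaludi-Bak and Marx~\cite{KM26}. Our subject is the main result of Bhore, Esmer, Marx, and W\k{e}grzycki, stated precisely as Theorem~\ref{thm:main} below.

\begin{theorem}[\cite{BEMW}, informal]\label{thm:informal}
Weighted Steiner Tree admits an $n^{O(\sqrt t)}$ time algorithm on any family of similarly sized fat polygons and of disks that are not much smaller than these polygons.
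\end{theorem}

The proof in~\cite{BEMW}, the only earlier one we know of, first turns the objects into connected subgraphs of a weighted planar graph. It then adds objects standing for long chains and represents the solution by disjoint pieces. Finally, it strengthens the Voronoi separator theorem of Marx and Pilipczuk~\cite{MP}, itself a substantial result, and recurses on a more general problem with prescribed connectivity. The same paper has lower bounds conditional on the Exponential-Time Hypothesis, refutations of which have since been announced (see~\cite{KPSXZ}). They play no role here.

\paragraph{A shorter proof.}
We prove Theorem~\ref{thm:informal} directly in the plane, in three steps.
\begin{enumerate}[(1)]\itemsep0pt
\item We view a solution as a flow from the terminals to a root. A partial solution is then described by its vector of excesses alone, and connectivity follows from flow conservation.
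\item We draw the optimum as a plane graph with $O(t)$ edges, each of which is a segment or a part of one of polynomially many precomputed curves.
\item We sweep this drawing by a growing region whose boundary always has $O(\sqrt t)$ such parts. The even--odd rule tells us which terminals have been swept, so there are only $n^{O(\sqrt t)}$ candidates for the excess vectors along the way.
\end{enumerate}
Steps (2) and (3) belong to the analysis. The algorithm only lists the candidate vectors and finds a shortest path through them.

\paragraph{Origins of the ideas.}
Three structural insights come from~\cite{BEMW}: all but $O(t)$ objects of an optimum lie on shortest paths that do not interact, an optimum has few polygons in any bounded area, and a point covered by disks should be joined to the center of the disk in which it lies deepest. We prove the versions we need from scratch. The third rests on the classical fact that additively weighted Voronoi cells are star-shaped~\cite{Sharir}. Treating Steiner trees as flows with concave costs is also classical~\cite{EMV}. Restricting a dynamic program to a small family of terminal sets is the strategy of~\cite{KleinMarx,MPP} for Subset TSP, and guessing a separating curve of the unknown solution is the strategy of~\cite{AW,HP,MP}. Our sweeping lemma is a relative of the corridor decompositions in~\cite{AW,HP}. Its closest counterpart is a lemma of Le~\cite[Lemma~3]{Le}, who uses a separator theorem for near-trees~\cite{CHY} to separate a planar graph by $O(\sqrt k)$ paths of a spanning forest with $k$ components. None of these results is used as a black box.

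\section{Technical Overview}\label{sec:overview}

This section states the theorem, describes the whole algorithm, and formulates the five lemmas of its analysis.

\subsection{The geometric problem}

Objects are closed sets, and polygons include their interiors.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\stgeo\\
\textbf{Input:} A family $\objects$ of objects in the plane, positive weights $w$, and terminals $T\subseteq\objects$.\\
\textbf{Find:} A subfamily $S\subseteq\objects$ for which $S\cup T$ has a connected intersection graph.\\
\textbf{Goal:} Minimize $w(S)$.
\end{minipage}}\end{center}

The size $|I|$ of an instance counts its disks and its polygon vertices. For a constant $\alpha\ge4$, we make the same assumption as~\cite{BEMW}.

\begin{mdframed}
\begin{assumptiona}
Each object is of one of two kinds:
\begin{itemize}\itemsep0pt
\item a simple polygon that contains a disk of diameter $1$ and has diameter at most $\alpha/4$, or
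\item a disk whose radius is at least $1$.
\end{itemize}
\end{assumptiona}
\end{mdframed}

\begin{theorem}[Main Result, {\cite[Theorem 2.1]{BEMW}}]\label{thm:main}
For each $\alpha\ge4$, there is an algorithm that solves the instances of \stgeo\ satisfying \textup{(A$\alpha$)} in time $|I|^{O_\alpha(\sqrt{|T|})}$.
\end{theorem}

By scaling, this covers every family of disks. We do not assume general position, and the same proof handles squares (Remark~\ref{rem:squares}).

\subsection{Translation to point terminals}

The \emph{grid} is $(\frac12\mathbb Z)^2$, and its \emph{cells} are closed squares of side $\frac12$. Every disk of diameter $1$ contains a grid point, so we can choose a grid point in each terminal. We add the chosen points as objects of weight $0$, merging equal ones, and make them the new terminals. The old terminals become non-terminals of weight $0$.

This preserves the optimum. A connected family containing the old terminals stays connected when we add the points. Conversely, a connected family containing the points stays connected when we add the old terminals. The points can then be deleted, as each lies in an old terminal.

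From now on, $T$ is the set of chosen points, $t=|T|$, and $G$ is the intersection graph of all objects, with vertex set $V$. A \emph{solution} is a connected vertex set of $G$ that contains $T$. We may assume that $t\ge2$ and that $G$ is connected, and we fix a root $x_0\in T$. To break ties, we add $2^i\varepsilon$ to the weight of the $i$-th object, for a symbolic infinitesimal $\varepsilon>0$. Now all weights are positive, and different vertex sets have different weights.

\begin{observation}\label{obs:grid}
An object containing a point $p$ contains a grid point within distance $\alpha$ of $p$.
\end{observation}

This is clear for terminals and polygons. A disk containing $p$ contains a disk of diameter $1$ that contains $p$, which settles the remaining case.

\subsection{The algorithm}\label{sec:algorithm}

\paragraph{Routes.}
For distinct $u,v\in V$, let $P_{uv}$ be the $u$--$v$ path of minimum weight in $G$. Such a path is induced, and hence unique. Put $d(u,v)=w(P_{uv})-w(v)$.

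Give every object $a$ an \emph{anchor} $c_a\in a$, namely the center if $a$ is a disk. We draw each edge $ab$ of $G$ as a polygonal curve $\gamma_{ab}$ between $c_a$ and $c_b$.
\begin{itemize}\itemsep0pt
\item If both objects are disks, then $\gamma_{ab}$ is the segment $c_ac_b$.
\item Otherwise, we pick a \emph{meeting point} $p_{ab}\in a\cap b$. If one object is a disk, we take a point of the other object closest to its center. We join $p_{ab}$ to $c_a$ inside $a$ and to $c_b$ inside $b$, using a single segment in the case of a disk.
\end{itemize}
For distinct $u,v\in V$, fix a simple arc $\rho_{uv}$ from $c_u$ to $c_v$ within the union of the curves of the edges of $P_{uv}$. We call these arcs \emph{routes}. They can be computed in polynomial time. A \emph{piece} is a subarc of a route, or an arbitrary segment in the plane.

\paragraph{Shadows.}
Consider a segment whose endpoints have first coordinates $\xi\le\xi'$. Its \emph{shadow} is the set of terminals that have first coordinate in $[\xi,\xi')$ and lie strictly below it. If $X$ is a finite union of non-overlapping segments, then its shadow $\sigma(X)$ is the symmetric difference of their shadows. Subdividing a segment does not change $\sigma(X)$.

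\begin{observation}\label{obs:shadows}
In polynomial time we can compute a family $\cB$ of subsets of $T$ that contains the shadow of every piece.
\end{observation}

Indeed, the shadow of a segment is cut out of $T$ by a vertical strip and a half-plane, and we can list the $O(t^4)$ such sets. Any other piece consists of at most two segments and a subarc between two bends of a route, and there are polynomially many such subarcs.

\paragraph{States and moves.}
Let $s=\lceil C\sqrt t\,\rceil$ for a sufficiently large constant $C=C(\alpha)$. We write $\one_A$ for the indicator vector of $A\subseteq V$, and $\one_v$ for $\one_{\{v\}}$.

\begin{mdframed}
A \emph{state} is a vector in $\{-t,\dots,t\}^V$ that differs in at most $s$ coordinates from some $\one_A$, where $A$ is a symmetric difference of at most $s$ members of $\cB$.

\smallskip\noindent
A \emph{move} adds $j(\one_u-\one_v)$ at cost $d(u,v)$, for distinct $u,v\in V$ and $j\in\{1,\dots,t\}$.

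\smallskip\noindent
\textbf{Algorithm.} List all states. In the directed graph of moves between states, find a cheapest path from the zero vector to $\varphi^*=\one_T-t\one_{x_0}$.
\end{mdframed}

A move sends $j$ units of flow from $u$ to $v$, and $\varphi^*$ says that each terminal has sent one unit to the root. The path found is turned into a solution by the following lemma.

\begin{restatable}{lemma}{lemsound}\label{lem:sound}
From moves of total cost $c$ that sum to $\varphi^*$, one can compute in polynomial time a solution of weight at most $c+w(x_0)$.
\end{restatable}

Let $S$ denote the optimum solution, terminals included. It remains to show that the graph of states has a path from $0$ to $\varphi^*$ of cost $w(S)-w(x_0)$. Nothing defined from here on has to be computed.

\subsection{Cutting the optimum into paths}

Let $H$ be a spanning tree of $G[S]$, rooted at $x_0$. By optimality, its leaves are terminals. The \emph{key vertices} are the terminals and the vertices of degree at least three in $H$. They form a set $K$ of size less than $2t$. For $v\in K\setminus\{x_0\}$, let $\pi(v)$ be the first key vertex above $v$, and call the path $P_v$ from $v$ to $\pi(v)$ in $H$ a \emph{link}. Let $N$ consist of the key vertices and their neighbors in $H$. Each link contributes at most two neighbors, so $|N|<6t$.

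\begin{restatable}{lemma}{lemlinks}\label{lem:links}
For every choice of $H$, the following hold.
\begin{enumerate}[(a)]\itemsep0pt
\item Each link $P_v$ equals $P_{v\pi(v)}$, and $\sum_{v\in K\setminus\{x_0\}}d(v,\pi(v))=w(S)-w(x_0)$.
\item If an object on one link intersects an object on another link, then both belong to $N$.
\end{enumerate}
\end{restatable}

\subsection{Drawing the optimum}

We now choose $H$ so that its curves interact as little as possible. To avoid ties, enlarge the radii by independent, uniformly random amounts, small enough that $G$ does not change. The curves and routes stay as they were. No non-terminal of $S$ is contained in another object of $S$, since it could then be deleted.

The \emph{depth} of a point $y$ in a disk $a$ of radius $r_a$ is $h_a(y)=r_a-\|y-c_a\|$. For polygons and terminals we put $h_a\equiv0$. If $a,b\in S$ are intersecting disks, then $h_a-h_b$ is positive at $c_a$ and negative at $c_b$, because neither disk contains the other. Their meeting point $p_{ab}$ is defined as the point of the segment $c_ac_b$ where $h_a=h_b$. Along this segment, $h_a+h_b$ takes its maximum value $r_a+r_b-\|c_a-c_b\|\ge0$. Thus for every edge $ab$ of $G[S]$, whatever the kinds of its ends, $p_{ab}$ attains the \emph{overlap}
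\[
\omega(ab)=\max_{y\in a\cap b}\bigl(h_a(y)+h_b(y)\bigr).
\]
Neither $p_{ab}$ nor $h_a$ depends on the radius of a third disk. Hence the following holds with probability one, and we fix radii for which it does:
\begin{equation}\label{eq:generic}
h_z(p_{ab})\ne h_a(p_{ab})\quad\text{for every edge $ab$ of $G[S]$ and every disk $z\in S\setminus\{a,b\}$.}
\end{equation}

Let $H$ be the spanning tree of $G[S]$ that Kruskal's algorithm builds when it scans the edges by \emph{decreasing overlap}. For an edge $ab$ of $H$, the part of $\gamma_{ab}$ between $c_a$ and $p_{ab}$ lies in $a$. If $a$ is a polygon or a disk, we call this part a \emph{spoke} of $a$, and also a spoke of the edge $ab$ and of its link. The spokes of $P_v$ cover the route $\rho_{v\pi(v)}$. Finally, \emph{mark} every cell that meets a polygon in $N$. There are $O_\alpha(t)$ marked cells.

\begin{restatable}{lemma}{lemspokes}\label{lem:spokes}
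The tree $H$ has the following properties.
\begin{enumerate}[(a)]\itemsep0pt
\item Spokes of two different disks are disjoint, unless they are the two spokes of one edge.
\item Every marked cell meets $O_\alpha(1)$ spokes.
\end{enumerate}
\end{restatable}

So different links can cross only in marked cells, and each such cell is visited by few links. The number of crossings may still be large, because the polygons can be very intricate. We remove this problem by straightening the routes inside the marked cells. The new curves may leave their objects, which is harmless: the drawing serves only to order the moves.

\begin{restatable}{lemma}{lemdraw}\label{lem:draw}
There is a plane graph $\Gamma$ with $O_\alpha(t)$ vertices and edges, all of whose edges are pieces, with connected subgraphs $W_v$ for $v\in K\setminus\{x_0\}$ such that
\begin{enumerate}[(a)]\itemsep0pt
\item $c_v$ and $c_{\pi(v)}$ are vertices of $W_v$, and
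\item for every point $y$ of the plane, the set $\{\pi(v): y\in W_v\}$ has size $O_\alpha(1)$.
\end{enumerate}
\end{restatable}

\subsection{Sweeping the drawing}

The last lemma is about arbitrary plane graphs. Its point is that the bound does not depend on how often the edges bend.

\begin{restatable}{lemma}{lemsweep}\label{lem:sweep}
Let $\Gamma$ be a nonempty plane graph with at most $k$ vertices and at most $k$ edges. There are regions $R_1\subseteq\dots\subseteq R_m$ such that
\begin{enumerate}[(a)]\itemsep0pt
\item every vertex of $\Gamma$ lies on the boundary $\partial R_i$ for some $i$, and
\item every $\partial R_i$ is the union of $O(\sqrt k)$ non-overlapping arcs, each of which is a subarc of an edge of $\Gamma$ or a segment whose interior avoids $\Gamma$.
\end{enumerate}
\end{restatable}

We will make one move for each link $P_v$, in the order in which the boundary passes the anchors $c_v$. At any moment, a key vertex away from the boundary has excess $1$ if it is a terminal inside the region, and excess $0$ otherwise. Section~\ref{sec:final} deduces that every intermediate vector is a state.

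\section{Preliminaries and Notation}

The notation $O_\alpha(\cdot)$ hides factors that depend only on $\alpha$. Running times count arithmetic operations, including comparison and rounding. For rational input, all numbers used by the algorithm have polynomial bit length.

\paragraph{Arcs and regions.}
An \emph{arc} is a simple polygonal curve, possibly a single point. Its \emph{interior} is the arc without its endpoints, and its \emph{bends} are the points where consecutive segments meet. In a \emph{plane graph}, the edges are arcs whose interiors avoid all vertices and all other edges. Parallel edges are allowed. A \emph{region} is a finite union of closed triangles. For a region $R$ and a terminal $x\notin\partial R$, we have
\begin{equation}\label{eq:evenodd}
x\in R\iff x\in\sigma(\partial R).
\end{equation}
This is the even--odd rule for an upward vertical ray that starts just to the right of $x$.

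\paragraph{Triangulations.}
A straight-line plane graph on $\nu$ vertices, consisting of a triangle and of vertices and edges strictly inside it, can be extended to a triangulation without new vertices. By Euler's formula, the result has $2\nu-5$ bounded triangles and $3\nu-9$ inner edges.

\paragraph{Separators.}
We use the planar separator theorem through a well-known corollary.

\begin{theorem}[Lipton and Tarjan~\cite{LT}]
The vertices of an $m$-vertex planar graph can be partitioned into sets $A,B,X$ with $|A|,|B|\le 2m/3$ and $|X|\le\sqrt{8m}$ such that no edge joins $A$ to $B$.
\end{theorem}

\begin{corollary}\label{cor:order}
The vertices of an $m$-vertex planar multigraph of maximum degree at most three can be ordered so that $O(\sqrt m)$ edges leave each prefix.
\end{corollary}

\begin{proof}
List $A$ in a recursively obtained order, then $X$, and then $B$ in a recursively obtained order. A prefix splits at most one of $A$ and $B$, and at most $3\sqrt{8m}$ edges are incident to $X$. So the number of edges leaving it is at most $\sum_{i\ge0}3\sqrt{8(2/3)^im}=O(\sqrt m)$.
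\end{proof}

\section{Proofs of the algorithmic results}

We prove the five lemmas in turn and then combine them.

\subsection{Lemma~\ref{lem:sound} (from moves to a solution)}

\lemsound*

\begin{proof}
Let the moves be $j_i(\one_{u_i}-\one_{v_i})$, and put $U=\{x_0\}\cup\bigcup_i\bigl(V(P_{u_iv_i})\setminus\{v_i\}\bigr)$. Then $w(U)\le c+w(x_0)$. Every terminal other than $x_0$ has a positive entry in $\varphi^*$, so it occurs as some $u_i$. Every $v_i\ne x_0$ has a nonnegative entry, so it occurs as some $u_\ell$. Hence $U$ contains $T$ and all of every path $P_{u_iv_i}$.

It follows that each move, and therefore $\varphi^*$, sums to zero over each component of $G[U]$. The only negative entry of $\varphi^*$ is at $x_0$, so every terminal lies in the component of $x_0$. We output this component.
\end{proof}

\subsection{Lemma~\ref{lem:links} (links of the optimum)}

\lemlinks*

\begin{proof}
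(a) If $P_v\ne P_{v\pi(v)}$, then exchanging the inner vertices of $P_v$ for those of $P_{v\pi(v)}$ gives a lighter solution. The formula follows because the sets $V(P_v)\setminus\{\pi(v)\}$ partition $S\setminus\{x_0\}$.

(b) Let $a$ and $b$ be the two objects, and suppose that $a\notin N$. Then neither $a$ nor its two neighbors in $H$ are key vertices. They lie on only one link, so $b$ is none of them. Let $a'$ be the neighbor of $a$ on the path to $b$ in $H$. It is a non-terminal of degree two, and the edge $ab$ of $G$ joins the two components of $H-a'$. Thus $S\setminus\{a'\}$ is a solution, a contradiction.
\end{proof}

\subsection{Lemma~\ref{lem:spokes} (the tree of largest overlap)}

\lemspokes*

\begin{proof}
(a) Let $ab$ be an edge of $H$ where $a$ is a disk, and let $p=p_{ab}$. Note that $h_a(p)\ge h_b(p)\ge0$. Consider a disk $z\in S\setminus\{a,b\}$. If $h_z(p)>h_a(p)$, then $p\in z$, and $p$ shows that both $az$ and $zb$ have larger overlap than $ab$. Kruskal's algorithm would then have rejected $ab$. By~\eqref{eq:generic}, we conclude that $h_z(p)<h_a(p)$.

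As we move from $p$ to $c_a$, the depth $h_a$ grows at unit rate, and no depth grows faster. So everywhere on this spoke, $h_a\ge h_z$ for all disks $z\in S$, with equality only if $z\in\{a,b\}$. Now suppose that it meets the spoke of a disk $a'\ne a$ on an edge $a'b'$. At a common point we have $h_a\ge h_{a'}\ge h_a$, and hence $a'=b$ and $b'=a$.

\medskip
(b) Call an object of $S$ \emph{big} if it is a disk of radius at least $3\alpha$, and \emph{small} otherwise. We first show that every grid point $g$ lies in $O_\alpha(1)$ small objects.

At most one terminal lies at $g$. Let $Y$ be the set of small non-terminals containing $g$. By optimality, each $a\in Y$ is a cut vertex of $G[S]$. As $Y$ is a clique, $a$ has a neighbor $a'$ in a component of $G[S]-a$ that avoids $Y$. For distinct $a,b\in Y$, the objects $a'$ and $b'$ are disjoint: otherwise $a'$ would be connected to $b$ through $b'$ in $G[S]-a$. By Observation~\ref{obs:grid}, each $a'$ contains a grid point within distance $7\alpha$ of $g$. These grid points are distinct, so $|Y|=O_\alpha(1)$.

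Now let $Q$ be a marked cell, and call an object of $S$ \emph{near} if it is within distance $\alpha$ of $Q$. Each near small object contains a grid point within distance $2\alpha$ of $Q$, so there are $O_\alpha(1)$ of them. Each near big disk contains a disk of radius $3\alpha$ that is within distance $\alpha$ of $Q$. It therefore has depth more than $2\alpha$ at some grid point within distance $5\alpha$ of $Q$. Two disks sharing such a grid point have overlap more than $4\alpha$. Hence, once Kruskal's algorithm has scanned all edges of overlap more than $4\alpha$, the near objects lie in $O_\alpha(1)$ components. So $H$ has only $O_\alpha(1)$ edges of overlap at most $4\alpha$ between near objects.

It remains to see that every spoke meeting $Q$ belongs to such an edge. The cell $Q$ meets a polygon of $S$, and every disk $z\in S$ misses some point of this polygon. Consequently $h_z\le\alpha/4+1\le\alpha$ throughout $Q$. Suppose that the spoke of $a$ on the edge $ab$ contains a point $y\in Q$. Then $\|y-p_{ab}\|\le\alpha$: for a polygon $a$ this follows from its diameter, and for a disk $a$ this distance equals $h_a(y)-h_a(p_{ab})\le h_a(y)$. Thus $a$ and $b$ are near, and all depths at $p_{ab}$ are at most $2\alpha$, which gives $\omega(ab)\le4\alpha$.
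\end{proof}

\subsection{Lemma~\ref{lem:draw} (a drawing of linear size)}

\lemdraw*

\begin{proof}
We start from the following fact.
\begin{itemize}
\item[$(*)$] If spokes of two different links meet outside the marked cells, then they are spokes of the same disk, and this disk is an end of both links.
\end{itemize}
Indeed, their objects are in $N$ by Lemma~\ref{lem:links}(b). Polygons in $N$ are covered by marked cells, so both objects are disks. They are equal by Lemma~\ref{lem:spokes}(a), and two links can share only an end.

\paragraph{Straightening.}
For each link $P_v$, let $\cC_v$ consist of the marked cells that meet a spoke of $P_v$, together with the at most two spokes of $P_v$ that belong to a disk at an end of $P_v$. These sets are closed and convex, and $\sum_v|\cC_v|=O_\alpha(t)$ by Lemma~\ref{lem:spokes}(b).

Follow the route $\rho_{v\pi(v)}$ from $c_v$. Whenever we are at a point of a set in $\cC_v$ that has not been used yet, we use it: we go straight to the last point of the route in this set, and continue from there. The resulting curve $W_v$ runs from $c_v$ to $c_{\pi(v)}$. It consists of at most $|\cC_v|$ straight \emph{chords}, each inside the set it uses, and at most $|\cC_v|+1$ subarcs of the route, which we call \emph{stretches}. The interior of a stretch avoids every set in $\cC_v$, because an unused set would end the stretch and the route never returns to a used one.

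Every point of $W_v$ lies on a spoke of $P_v$, or in a marked cell that meets such a spoke. A cell meets only nine cells, itself included. So by Lemma~\ref{lem:spokes}(b), each marked cell meets $O_\alpha(1)$ curves $W_v$, and at most $9+2$ chords of each.

\paragraph{Property (b).}
For $y$ in a marked cell, we have just proved it. Suppose that $y$ is outside the marked cells and lies on at least two curves $W_v$. For each of them, $y$ lies on a spoke of $P_v$. By $(*)$, all these spokes belong to one disk $z$, which is an end of all these links. Hence $\pi(v)=z$ or $v=z$, which leaves at most two values for $\pi(v)$.

\paragraph{The plane graph.}
We claim that an interior point $y$ of a stretch of $W_v$ lies on no other stretch and on no chord. Within $W_v$, this holds because the route is simple and $y$ avoids the sets in $\cC_v$. Moreover, $y$ is on a spoke of $P_v$, so it is in no marked cell, as that cell would belong to $\cC_v$. If $y$ were on another curve $W_u$, then by $(*)$ it would lie on a spoke in $\cC_v$. This proves the claim.

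Call a point a \emph{crossing} if it is interior to two non-parallel chords. Chords that meet outside the marked cells lie in spokes of disks. By Lemma~\ref{lem:spokes}(a), these spokes start at the same center or are parts of the same segment, so they produce no crossing. Thus all crossings are in marked cells, and there are $O_\alpha(t)$ of them.

The vertices of $\Gamma$ are the crossings and the endpoints of all chords and stretches. They cut the union of the chords into a simple straight-line plane graph, in which coinciding segments count as one edge. By planarity, it has $O_\alpha(t)$ edges. By the claim, we can add each stretch of positive length as one more edge, and this gives $\Gamma$. Its edges are pieces, and each $W_v$ is a connected subgraph satisfying~(a).
\end{proof}

\subsection{Lemma~\ref{lem:sweep} (sweeping a plane graph)}

\lemsweep*

\begin{proof}
Regard the bends of $\Gamma$ as vertices, add a large triangle around $\Gamma$, and extend the result to a triangulation $\Delta$ on $\nu$ vertices. Call an edge of $\Delta$ \emph{free} if it is a segment of $\Gamma$ between two bends. The free edges form a spanning forest of $\Delta$ with $q\le2k+3$ components, each a single vertex or a subarc of an edge of $\Gamma$.

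Let $D$ be the graph on the bounded triangles of $\Delta$ in which two triangles are adjacent if they share an edge that is not free. It is planar and has maximum degree at most three. It is connected, because a forest strictly inside the large triangle does not disconnect its interior. Furthermore,
\[
|E(D)|-|V(D)|=(3\nu-9)-(\nu-q)-(2\nu-5)=q-4<2k.
\]

For each vertex of $\Gamma$, \emph{protect} two of the triangles incident to it. As long as $D$ has an unprotected vertex of degree at most two, contract an edge joining it to another vertex, keeping loops and parallel edges. The merged vertex is protected if that other vertex was. This preserves planarity, connectivity, the degree bound, and the number of edges minus the number of vertices. It never merges two protected triangles. Let $m$ be the final number of vertices. All but at most $2k$ of them have degree three, so $3(m-2k)<2(m+2k)$, that is, $m<10k$.

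Order the final vertices by Corollary~\ref{cor:order}, and let $R_i$ be the union of the triangles merged into the first $i$ of them. The two protected triangles at a vertex of $\Gamma$ enter at different times, which proves~(a).

The boundary $\partial R_i$ consists of the edges of $\Delta$ that belong to exactly one triangle of $R_i$. Only $O(\sqrt k)$ of them are not free, since each of these is a side of the large triangle or corresponds to an edge leaving the prefix. The free boundary edges form vertex-disjoint maximal paths, each a subarc of an edge of $\Gamma$. Every vertex has even degree in $\partial R_i$, so each end of such a path is incident to a boundary edge that is not free. Hence there are $O(\sqrt k)$ paths. These paths and the remaining boundary edges are the arcs required in~(b).
\end{proof}

\subsection{Analyzing the algorithm}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
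By Observation~\ref{obs:shadows}, there are at most $(|\cB|+1)^s\,(|V|(2t+1))^s=|I|^{O_\alpha(\sqrt t)}$ states. Listing them and running Dijkstra's algorithm takes time $|I|^{O_\alpha(\sqrt t)}$. By Lemma~\ref{lem:sound}, it suffices to exhibit moves of total cost $w(S)-w(x_0)$ that lead from $0$ to $\varphi^*$ through states.

For $v\in K$, let $j_v\in\{1,\dots,t\}$ be the number of terminals in the subtree of $H$ rooted at $v$. Then
\begin{equation}\label{eq:conserve}
j_u-\sum_{v:\,\pi(v)=u}j_v=\one_T(u)\qquad\text{for every }u\in K.
\end{equation}
For $Z\subseteq K$, put
\[
\varphi_Z=\sum_{v\in Z\setminus\{x_0\}}j_v\,(\one_v-\one_{\pi(v)}).
\]
The entries of $\varphi_Z$ lie between $-t$ and $t$. We have $\varphi_\emptyset=0$, which is a state, and $\varphi_K=\varphi^*$ by~\eqref{eq:conserve}. The summands of $\varphi_K$ are moves of total cost $w(S)-w(x_0)$ by Lemma~\ref{lem:links}(a). So we only need an order of $K$ in which $\varphi_Z$ is a state for every nonempty prefix $Z$.

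Apply Lemma~\ref{lem:sweep} to the graph $\Gamma$ of Lemma~\ref{lem:draw}. For each $v\in K$, choose an index $i(v)$ with $c_v\in\partial R_{i(v)}$, and sort $K$ by this index, breaking ties arbitrarily. Let $Z$ be a nonempty prefix, and let $R$ be the region of its last element. The regions are nested, so the anchors of $Z$ lie in $R$, while those of $K\setminus Z$ avoid the interior of $R$. Therefore
\begin{equation}\label{eq:side}
v\in Z\iff c_v\in R\qquad\text{for every $v\in K$ with $c_v\notin\partial R$.}
\end{equation}

The $O_\alpha(\sqrt t)$ arcs forming $\partial R$ are pieces, so $A=\sigma(\partial R)$ is a symmetric difference of $O_\alpha(\sqrt t)$ members of $\cB$. We show that $\varphi_Z$ agrees with $\one_A$ outside the set
\[
F=\{x_0\}\cup(T\cap\partial R)\cup\{\pi(v): W_v\cap\partial R\ne\emptyset\}.
\]
Both vectors vanish outside $K$, so let $u\in K\setminus F$. For every $v$ with $\pi(v)=u$, the connected set $W_v$ contains $c_u$ and $c_v$ and avoids $\partial R$. By~\eqref{eq:side}, $v\in Z$ if and only if $u\in Z$. By~\eqref{eq:conserve}, it follows that $\varphi_Z(u)$ is $1$ if $u\in Z\cap T$ and $0$ otherwise. By~\eqref{eq:side} and~\eqref{eq:evenodd}, this is $\one_A(u)$.

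Finally, we bound $|F|$. By Lemma~\ref{lem:sweep}(b), a subgraph of $\Gamma$ that meets one of the arcs of $\partial R$ contains an endpoint of that arc. There are $O_\alpha(\sqrt t)$ endpoints. They include all terminals on $\partial R$, as terminals are vertices of $\Gamma$. By Lemma~\ref{lem:draw}(b), each endpoint accounts for $O_\alpha(1)$ values $\pi(v)$. Thus $|F|=O_\alpha(\sqrt t)$, and $\varphi_Z$ is a state when $C=C(\alpha)$ is large enough.
\end{proof}

\begin{remark}[Extension to squares]\label{rem:squares}
We used only that the disks are balls of radius at least $\frac12$ in the norm $\|\cdot\|$, and never that this norm is strictly convex. The distance bounds for polygons, cells, and grid points remain valid in the maximum norm. Hence the same proof gives Theorem~\ref{thm:main} with axis-parallel squares of side at least $1$ in place of disks. By scaling, it covers every family of axis-parallel squares.
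\end{remark}

\phantomsection
\end{document}
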